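\documentclass[journal,twoside]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def\vc#1{{\bar #1}}
\def\ZZ{\mathbb{Z}}
\def\FF{\mathbb{F}}

\begin{document}
\title{On $q$-ary almost-$1$-perfect codes of every length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\boldmath
We determine, for every length $n$ and every fixed prime power $q$, the maximum size of a $q$-ary one-error-correcting code up to a polynomially small relative error: $A_q(n,3)=q^n/((q-1)n+O(n^{0.754}))$. The relative error $O(n^{-0.246})$ replaces the error $O(\ln\ln n/\ln n)$ in the 1988 theorem of Kabatianskii and Panchenko. More strongly, the whole Hamming space can be partitioned into $(q-1)n+O(n^{0.754})$ such codes. We prove the same estimates for codes of covering radius $1$, for multifold packings, and for multiple coverings. In particular, a linear one-error-correcting code can be optimal for only $O(X^{0.754})$ lengths up to $X$.
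\end{abstract}

\section{Introduction}

The subject of this paper is the maximum size $A_q(n,3)$ of an unrestricted one-error-correcting code of length $n$ over an alphabet of prime-power size $q$, together with the minimum size $K_q(n,1)$ of a code of covering radius $1$. At the lengths of the Hamming codes, both quantities equal $q^n/((q-1)n+1)$. We ask how far they can be from this value at the other lengths, and we prove that
\begin{IEEEeqnarray}{rCl}
A_q(n,3)&\ge&\frac{q^n}{(q-1)n+O(n^{0.754})},\label{eq:A}\\
K_q(n,1)&\le&\frac{q^n}{(q-1)n-O(n^{0.754})}\label{eq:K}
\end{IEEEeqnarray}
for all large $n$. We first recall what is known near the Hamming lengths and away from them.

Best and Brouwer~\cite{BesBro77} showed that the binary Hamming code stays optimal when it is shortened up to three times. For $q>2$, the optimality after one shortening was stated in~\cite{BHOS98} and proved by Shi, Wu, and Krotov~\cite{SWK22}, who also extended it to bounds for multifold packings and multiple coverings (the binary analogs are in~\cite{KroPot21}) and pointed to the case of further shortenings. These exact results cover a bounded number of lengths next to each Hamming length. Between two consecutive Hamming lengths, linear codes fall short of the sphere-packing bound by a factor that approaches $q$.

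Nonlinear codes that reduce this factor were found, among others, by Sloane and Whitehead~\cite{SloWhi70} and Katsman~\cite{Katsman81}. Kabatianskii and Panchenko~\cite{KabPan88} (see also~\cite[Ch.\,12]{CHLL97}) proved that the densities of the best packings and coverings by radius-$1$ balls tend to $1$, with an error of order $\ln\ln n/\ln n$. To our knowledge, no better estimate valid for all lengths has been published. \"Osterg{\aa}rd~\cite{Ost04} obtained the corresponding statement for partitions: the square of the binary $n$-cube has chromatic number $(1+o(1))n$.

The logarithm comes from the construction. In~\cite{KabPan88}, the $Q=q^k$ cosets of a Hamming code serve as symbols of a $p$-ary Hamming code with $r$ check symbols, where $p$ is a prime close to $Q$. The loss in density is about $|p/Q-1|$, and the length is about $p^r/(q-1)$. To move $p^r$ away from the powers of $q$ by a constant factor, one needs $|p/Q-1|$ to be at least of order $1/r$, while $r=O(\ln n)$.

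We take $p$ much smaller than $Q$, of order $\sqrt Q$, so that it can be any prime of that order. The number of a coset is written with two digits. The high digit, which has $p$ values, is protected by a distance-$3$ code; the low digit is protected by a single check sum. For coverings, this is a known way to enlarge an alphabet, see Blokhuis and Lam~\cite{BloLam84}. For packings, it fails as it stands, because an error that changes only the low digit cannot be located. Our main observation is that all such errors can be excluded by discarding a fraction $O(\ln p/p)$ of the coordinates, and that the property responsible for this is inherited by the concatenated partition. Hence, the construction can be applied twice. Products of two primes are then dense enough to approximate every length.

Section~\ref{s:def} fixes the notation and collects the facts about primes that we need. Section~\ref{s:pack} contains the construction and the first main result, Theorem~\ref{th:main}, which implies~\eqref{eq:A}, with corollaries for shortened Hamming codes and multifold packings. The second main result, Theorem~\ref{th:cov} in Section~\ref{s:cov}, implies~\eqref{eq:K}. Section~\ref{s:end} lists the questions that we leave unanswered.

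\section{Preliminaries}\label{s:def}

The vertices of the \emph{Hamming graph} $H(n,q)$ are the words of length $n$ over an alphabet of size $q$. The distance $d(\vc x,\vc y)$ is the number of positions in which $\vc x$ and $\vc y$ differ, and words at distance $1$ are \emph{adjacent}. A nonempty set of vertices is a \emph{one-error-correcting code} if it meets every radius-$1$ ball at most once (equivalently, its words are at mutual distances at least $3$), and a \emph{$1$-covering code} if it meets every such ball at least once. The \emph{density} of a code $C$ is $|C|\,((q-1)n+1)/q^n$. A \emph{$\lambda$-fold $1$-packing} is a multiset with at most $\lambda$ elements in every radius-$1$ ball; a \emph{$\mu$-fold $1$-covering} is a set with at least $\mu$ elements in every such ball.

Let $\chi_q(n)$ be the minimum number of cells in a partition of $H(n,q)$ into one-error-correcting codes (the chromatic number of the square of $H(n,q)$). Let $\delta_q(n)$ be the maximum number of cells in a partition into $1$-covering codes (the domatic number). By averaging,
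\begin{multline}\label{eq:chain}
\delta_q(n)\le\frac{q^n}{K_q(n,1)}\le(q-1)n+1\\
\le\frac{q^n}{A_q(n,3)}\le\chi_q(n).
\end{multline}
Both $\chi_q$ and $\delta_q$ are nondecreasing. For $\chi_q$, restrict a partition to the words with a fixed last symbol; for $\delta_q$, append a free coordinate to every cell.

Except in Section~\ref{s:other}, $q$ is a fixed prime power. Implied constants may depend on $q$ and on the fixed exponents $\theta$ and $\varepsilon$.

We call a positive integer $h$ \emph{$\theta$-bad} if the interval $[h,h+h^\theta]$ contains no prime. The following theorem is the only deep result used in the proofs; it is proved in~\cite{Jia96} with an arbitrarily large power of the logarithm.

\begin{lemma}[Jia~\cite{Jia96}]\label{l:jia}
For every fixed $\theta>1/20$, the number of $\theta$-bad integers in $[X,2X]$ is $O(X/\ln^2X)$.
\end{lemma}

\begin{lemma}\label{l:primes}
Let $1/20<\theta\le1/2$ and $\beta=(1-\theta)/(2-\theta)$. For every sufficiently large real $W$, each of the intervals
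$$[W,\ W+5W^{1-\beta}],\qquad[W-5W^{1-\beta},\ W]$$
contains a product $p_1p_2$ of two primes such that $p_1\le p_2$ and $W^\beta/2\le p_1\le2W^\beta$.
\end{lemma}
\begin{proof}
Let $Z$ be the left end of the interval under consideration; for large $W$, we have $W/2\le Z\le W$. Put
$$Y:=(Z/2)^{1-\beta},\qquad P:=(Z/2)^\beta=Y^{1-\theta},$$
so that $Z=2PY$. For a prime $p\in[P,2P]$, let $I(p)$ be the set of integers in $[Z/p,\ Z/p+Y^\theta/2)$. These sets lie in $[Y,4Y]$. They are pairwise disjoint, because for $P\le p<p'\le2P$ we have
$$\frac Zp-\frac Z{p'}\ge\frac Z{4P^2}=\frac{Y^\theta}2.$$
By Chebyshev's estimate for the number of primes in $[P,2P]$, their union has at least $cPY^\theta/\ln P\ge cY/\ln Y$ elements, for some constant $c>0$. By Lemma~\ref{l:jia}, only $O(Y/\ln^2Y)$ of them are $\theta$-bad. So, some $I(p_1)$ contains an integer $h$ for which there is a prime $p_2\in[h,h+h^\theta]$. Since $h^\theta\le2Y^\theta$, we get $0\le p_2-Z/p_1\le\frac52Y^\theta$ and hence
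$$Z\le p_1p_2\le Z+5Y\le Z+5W^{1-\beta}.$$
Finally, $p_2\ge Y\ge2P\ge p_1$ for large $W$, and $W^\beta/2\le P\le W^\beta$ because $\beta<1/2$.
\end{proof}

\section{Bounds for one-error-correcting codes and multifold packings}\label{s:pack}

\subsection{Concatenation construction}\label{s:conc}

We will work with partitions whose cells are placed around a circle in such a way that adjacent words belong to cells that are far apart. For an integer $u$, let $\|u\|_N$ be the distance from $u$ to the nearest multiple of $N$. For $g\ge1$, a map $\varphi$ from the vertex set of $H(n,q)$ to $\{0,\ldots,N-1\}$ is an \emph{$(N,g)$-labeling} if
\begin{itemize}
\item $\|\varphi(\vc x)-\varphi(\vc y)\|_N\ge g$ whenever $d(\vc x,\vc y)=1$;
\item $\varphi(\vc x)\ne\varphi(\vc y)$ whenever $d(\vc x,\vc y)=2$.
\end{itemize}
These are the circular distance-two labelings known from channel assignment~\cite{HLS98}. The nonempty preimages of the labels are one-error-correcting codes; so, an $(N,g)$-labeling shows that $\chi_q(n)\le N$. The first condition can be rewritten as $g\le|\varphi(\vc x)-\varphi(\vc y)|\le N-g$. Hence, an $(N,g)$-labeling is also an $(N',g)$-labeling for every $N'\ge N$.

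For positive integers $M$, $F$ and integers $c$, $z$ with $|z|<F$, the triangle inequality and the identity $\|cF\|_{MF}=F\|c\|_M$ give
\begin{equation}\label{eq:norm}
F(\|c\|_M-1)<\|cF+z\|_{MF}<F(\|c\|_M+1).
\end{equation}

The initial labeling comes from a slightly shortened Hamming code. For $q=2$ and $k=a$, a labeling of this kind was used by Whittlesey, Georges, and Mauro~\cite{WGM95}.

\begin{lemma}\label{l:base}
Let $k\ge a\ge2$ be integers, and let
\begin{equation}\label{eq:n0}
n_0=\frac{q^k}{q-1}\Big(1-\frac{1+a(q-1)}{q^a}\Big).
\end{equation}
Then $H(n_0,q)$ has a $(q^k,q^{k-a})$-labeling.
\end{lemma}
\begin{proof}
Let $\vc v_0,\ldots,\vc v_{q^a-1}$ be a cyclic Gray code, that is, a list of all words of $H(a,q)$ in which cyclically consecutive words are adjacent. For example, if $i=\sum_l i_lq^l$ in base $q$, one can take
$$\vc v_i=(i_0-i_1,\ \ldots,\ i_{a-2}-i_{a-1},\ i_{a-1})\bmod q.$$
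After that, identify the alphabet with the field $\FF_q$. Let $\vc u_0,\ldots,\vc u_{q^{k-a}-1}$ be an arbitrary list of $\FF_q^{k-a}$.

There are $(q-1)n_0$ vectors in $\FF_q^k$ with at least two nonzero entries among the first $a$. Take one of them from each class of proportional vectors, and use the chosen vectors as the columns of a $k\times n_0$ check matrix. If the syndrome of $\vc x$ is $(\vc v_i,\vc u_j)$, put
$$\varphi(\vc x):=iq^{k-a}+j.$$
The columns are pairwise linearly independent; so, words at distance $2$ have different syndromes and different labels. If two adjacent words have syndromes $(\vc v_i,\vc u_j)$ and $(\vc v_{i'},\vc u_{j'})$, then $d(\vc v_i,\vc v_{i'})\ge2$ by the choice of the columns. Therefore, $\|i-i'\|_{q^a}\ge2$, and by~\eqref{eq:norm} the labels are at circular distance more than $q^{k-a}$.
\end{proof}

The next theorem is the key step. Like the product construction of Phelps~\cite{Phelps84}, it combines a distance-$3$ outer code with a distance-$2$ outer code. Here, the first one is the shortened $p$-ary Hamming code of length $p$, and no arithmetic relation between $p$ and $q$ is required.

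\begin{theorem}\label{th:step}
Assume that $H(n,q)$ has an $(N,g)$-labeling. Let $p$ be a prime, $F=\lceil N/p\rceil$, and let $r$ be a positive integer such that $rF\le g$. Then $H(pn,q)$ has a
$$\big(p^2F,\ (r-1)pF+1\big)\mbox{-labeling}.$$
\end{theorem}
\begin{proof}
We regard the given labeling $\varphi$ as a $(pF,g)$-labeling and write
$$\varphi(\vc x)=c(\vc x)F+z(\vc x),\quad 0\le c(\vc x)<p,\quad 0\le z(\vc x)<F.$$
From $g\ge rF$ and the right inequality in~\eqref{eq:norm}, we get
\begin{equation}\label{eq:high}
\|c(\vc x)-c(\vc y)\|_p\ge r\quad\mbox{whenever }d(\vc x,\vc y)=1.
\end{equation}
In particular, every single error changes the high digit $c$.

Split a word $\vc x$ of length $pn$ into blocks $\vc x_0,\ldots,\vc x_{p-1}$ of length $n$, and define the least nonnegative residues
\begin{IEEEeqnarray*}{rCl}
S(\vc x)&:=&\textstyle\sum_{j}c(\vc x_j)\bmod p,\\
L(\vc x)&:=&\textstyle\sum_{j}j\,c(\vc x_j)\bmod p,\\
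T(\vc x)&:=&\textstyle\sum_{j}z(\vc x_j)\bmod F.
\end{IEEEeqnarray*}
We claim that
$$\Phi(\vc x):=S(\vc x)\,pF+L(\vc x)\,F+T(\vc x)$$
is a required labeling. Its values lie in $\{0,\ldots,p^2F-1\}$ and determine the triple $(S,L,T)$. There are three cases to check.

1) Let $d(\vc x,\vc y)=1$. Only one block changes, and \eqref{eq:high} gives $\|S(\vc x)-S(\vc y)\|_p\ge r$. Since $0\le LF+T<pF$, the left inequality in~\eqref{eq:norm}, with $pF$ in place of $F$, yields
$$\|\Phi(\vc x)-\Phi(\vc y)\|_{p^2F}>(r-1)pF.$$

2) Let $d(\vc x,\vc y)=2$, with both differences in the $j$th block. Then $\varphi(\vc x_j)\ne\varphi(\vc y_j)$. If the high digits of these two labels differ, then $S(\vc x)\ne S(\vc y)$. Otherwise, the low digits differ, and $T(\vc x)\ne T(\vc y)$.

3) Let $d(\vc x,\vc y)=2$, with one difference in the $i$th block and one in the $j$th block, $i\ne j$. By~\eqref{eq:high}, the number $e:=c(\vc x_i)-c(\vc y_i)$ is nonzero modulo $p$. If $S(\vc x)=S(\vc y)$, then $c(\vc x_j)-c(\vc y_j)\equiv-e\pmod p$, and
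$$L(\vc x)-L(\vc y)\equiv(i-j)e\not\equiv0\pmod p$$
because $p$ is prime. So, $\Phi(\vc x)\ne\Phi(\vc y)$.
\end{proof}

As an example, take $q=2$, $k=20$, $a=10$ in Lemma~\ref{l:base} and $p=1531$, $F=685$, $r=1$ in Theorem~\ref{th:step}. The largest cell of the resulting partition is a binary code of length $1531\cdot1013\cdot2^{10}$ and density more than $0.989$. Linear one-error-correcting codes of this length have density less than $0.74$.

\begin{corollary}\label{c:two}
Let $k$, $a$, $n_0$ be as in Lemma~\ref{l:base}, and let $p_1\le p_2$ be primes such that $4q^a\le p_1\le q^k$. Then
\begin{IEEEeqnarray}{rCl}
\chi_q(p_1n_0)&\le&p_1q^k+p_1^2,\label{eq:one}\\
\chi_q(p_1p_2n_0)&\le&p_1p_2q^k+p_1^2p_2+p_2^2.\label{eq:two}
\end{IEEEeqnarray}
\end{corollary}
\begin{proof}
Put $F_1:=\lceil q^k/p_1\rceil$. Then $2F_1\le4q^k/p_1\le q^{k-a}$. Hence, Theorem~\ref{th:step} with $r=2$ applies to the labeling from Lemma~\ref{l:base}. It gives an $(N_1,p_1F_1+1)$-labeling of $H(p_1n_0,q)$, where
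$$N_1=p_1^2F_1\le p_1q^k+p_1^2.$$
This proves~\eqref{eq:one}. Since $p_2\ge p_1$, we have $F_2:=\lceil N_1/p_2\rceil\le p_1F_1$. So, we can apply Theorem~\ref{th:step} again, with $p=p_2$ and $r=1$. The number of labels becomes $p_2^2F_2\le p_2N_1+p_2^2$, which proves~\eqref{eq:two}.
\end{proof}

\subsection{Codes of arbitrary length}\label{s:all}

Note that $58/77<0.754$ and $40/59<0.678$.

\begin{theorem}\label{th:main}
Let $q$ be a prime power and $\varepsilon>0$.
\begin{itemize}
\item[\rm(i)] For all $n$,
$$\chi_q(n)\le(q-1)n+O(n^{58/77+\varepsilon}).$$
\item[\rm(ii)] For all but $O(X/\ln^2X)$ integers $n\in[X,2X]$,
$$\chi_q(n)\le(q-1)n+O(n^{40/59+\varepsilon}).$$
\end{itemize}
By~\eqref{eq:chain}, the same bounds hold for $q^n/A_q(n,3)$.
\end{theorem}
\begin{proof}
Fix $\theta\in(1/20,1/2]$. We can assume that $n$ is large.

(i) Put
\begin{equation}\label{eq:exps}
\beta:=\frac{1-\theta}{2-\theta},\qquad\gamma:=\frac{1-\theta}{4-3\theta}.
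\end{equation}
Then $(1-2\gamma)\beta=\gamma$ and $1/5\le\gamma<1/4$. Let $k$ be the least integer with $q^k\ge n^{2\gamma}$, and let $a$ be the largest integer with $q^a\le n^\gamma/12$. For large $n$, we have $k\ge a\ge2$, and the length~\eqref{eq:n0} satisfies
\begin{equation}\label{eq:loss}
q^k=(q-1)n_0\big(1+O(n^{-\gamma}\ln n)\big).
\end{equation}
Put $W:=n/n_0$. Then $W=O(n^{1-2\gamma})$ and
$$W\ge(q-1)n/q^k\ge n^{1-2\gamma}/2.$$
Lemma~\ref{l:primes} provides primes $p_1\le p_2$ such that
\begin{equation}\label{eq:prod}
W\le p_1p_2\le W\big(1+O(n^{-\gamma})\big)
\end{equation}
and $n^\gamma/3\le p_1=O(n^\gamma)$. It follows that $p_2=O(n^{1-3\gamma})$ and $4q^a\le p_1\le q^k$. Since $n\le p_1p_2n_0$, inequality~\eqref{eq:two} and the monotonicity of $\chi_q$ give
$$\chi_q(n)\le p_1p_2q^k+p_1^2p_2+p_2^2.$$
By~\eqref{eq:loss} and~\eqref{eq:prod}, the first term is $(q-1)n+O(n^{1-\gamma}\ln n)$. The second term is $O(n^{1-\gamma})$. The third term is $O(n^{2-6\gamma})$, which is $O(n^{1-\gamma})$ because $\gamma\ge1/5$. It remains to note that $1-\gamma\to58/77$ as $\theta\to1/20$.

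(ii) Put $Y:=X^{1/(3-\theta)}$. Let $k$ be the least integer with $q^k\ge Y^{2-\theta}$, let $a$ be the largest integer with $q^a\le Y/8$, and define $n_0$ by~\eqref{eq:n0}. These parameters depend on $X$ but not on $n$. For $n\in[X,2X]$, the integer $h:=\lceil n/n_0\rceil$ satisfies $Y/2\le h=O(Y)$. Every value of $h$ arises from at most $n_0$ values of $n$. By Lemma~\ref{l:jia}, $h$ is $\theta$-bad for only
$$O(n_0Y/\ln^2Y)=O(X/\ln^2X)$$
values of $n$. For any other $n$, take a prime $p_1\in[h,h+h^\theta]$. Then $4q^a\le p_1\le q^k$ and $n\le p_1n_0$. By~\eqref{eq:one},
\begin{IEEEeqnarray*}{rCl}
\chi_q(n)&\le&\big(n/n_0+O(Y^\theta)\big)q^k+O(Y^2)\\
&=&(q-1)n+O(XY^{-1}\ln Y)+O(Y^2)\\
&=&(q-1)n+O(n^{2/(3-\theta)}).
\end{IEEEeqnarray*}
The last exponent tends to $40/59$ as $\theta\to1/20$.
\end{proof}

The theorem shows how much is lost by shortening a Hamming code many times.

\begin{corollary}\label{c:short}
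Let $n_m:=(q^m-1)/(q-1)$, and let $n=n_m-s>n_{m-1}$, $s\ge0$. The size $q^{n-m}$ of an $s$ times shortened Hamming code satisfies
$$A_q(n,3)=q^{n-m}\Big(1+\frac sn\Big)\big(1+O(n^{-0.246})\big).$$
For large $n$, this code is not optimal if $s\ge n^{0.754}$. The number of lengths $n\le X$ for which some linear one-error-correcting code has size $A_q(n,3)$ is $O(X^{0.754})$.
\end{corollary}
\begin{proof}
We have $q^m=(q-1)(n+s)+1$, while \eqref{eq:chain} and Theorem~\ref{th:main} give $q^n/A_q(n,3)=(q-1)n+o(n^{0.754})$. This implies the first two claims. A linear one-error-correcting code of length $n>n_{m-1}$ has at least $m$ check symbols. So, among the lengths in $(n_{m-1},n_m]$, only $O(n_m^{0.754})$ admit an optimal linear code. Summing over $m$ proves the last claim.
\end{proof}

\begin{corollary}\label{c:multi}
Uniformly in $\lambda\ge1$, the maximum size of a $\lambda$-fold $1$-packing in $H(n,q)$ is
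$$\frac{\lambda q^n}{(q-1)n+1}\big(1-O(n^{-0.246})\big).$$
For $\lambda\le(q-1)n+1$, this remains true for packings without repeated words.
\end{corollary}
\begin{proof}
The fraction is the sphere-packing bound. For the lower bound, repeat an optimal one-error-correcting code $\lambda$ times. If $\lambda\le(q-1)n+1$, one can instead take the union of the $\lambda$ largest cells in a partition into $\chi_q(n)$ codes. In both cases, the size is at least $\lambda q^n/\chi_q(n)$.
\end{proof}

\subsection{Other alphabets}\label{s:other}

Theorem~\ref{th:step} holds for every alphabet size, but Lemma~\ref{l:base} needs a field. For general $q$, we can only state the following.

\begin{corollary}\label{c:other}
Let $q\ge2$ and $\ell\ge1$ be fixed integers, and let $Q\ge\chi_q(\ell)$ be a fixed prime power. Then
$$\chi_q(n)\le(Q-1)n/\ell+O(n^{0.754}).$$
\end{corollary}
\begin{proof}
Fix a partition of $H(\ell,q)$ into at most $Q$ one-error-correcting codes, and put $M:=\lceil n/\ell\rceil$. Replacing every block of length $\ell$ by the number of its cell maps $H(\ell M,q)$ to $H(M,Q)$. Words at distance $1$ or $2$ are sent to words at distance $1$ or $2$. Hence, $\chi_q(n)\le\chi_Q(M)$, and Theorem~\ref{th:main} applies.
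\end{proof}

With $\ell=1$, this gives codes of density at least $(q-1)/(Q-1)-O(n^{-0.246})$, where $Q$ is the least prime power not less than $q$. We do not prove that the packing density tends to $1$ when $q$ is not a prime power. Panchenko~\cite{Pan88} obtained this under the assumption that a $q$-ary $1$-perfect code of length $q+1$ exists.

\section{Bounds for covering codes and multiple coverings}\label{s:cov}

For coverings, the labels of adjacent words need not be far apart. The next lemma is a partition form of the alphabet enlargement from~\cite{BloLam84}, combined with concatenation as in~\cite{KabPan88}. The improvement in Theorem~\ref{th:cov} comes from using it with $p$ much smaller than $N$.

\begin{lemma}\label{l:cov}
If $\delta_q(n)\ge N$ and $p\le N$ is a prime, then
$$\delta_q\big((p+1)n\big)\ge p^2\lfloor N/p\rfloor\ge pN-p^2.$$
\end{lemma}
\begin{proof}
Put $F:=\lfloor N/p\rfloor$. Merging cells if necessary, we partition $H(n,q)$ into $pF$ $1$-covering codes, indexed by $\ZZ_p\times\ZZ_F$. Let $(c(\vc x),z(\vc x))$ be the index of the cell containing $\vc x$. Let $\vc h_0,\ldots,\vc h_p$ span the $p+1$ one-dimensional subspaces of $\ZZ_p^2$. For a word $\vc x$ with blocks $\vc x_0,\ldots,\vc x_p$ of length $n$, define
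$$\Phi(\vc x):=\Big(\sum_{j=0}^pc(\vc x_j)\vc h_j,\ \sum_{j=0}^pz(\vc x_j)\Big)\in\ZZ_p^2\times\ZZ_F.$$
Every element of $\ZZ_p^2\times\ZZ_F$ has the form $\Phi(\vc x)+(e\vc h_j,f)$ for some $j$, $e\in\ZZ_p$, and $f\in\ZZ_F$. The cell with index $(c(\vc x_j)+e,\ z(\vc x_j)+f)$ contains a word at distance at most $1$ from $\vc x_j$. Substituting this word for $\vc x_j$ adds $(e\vc h_j,f)$ to $\Phi(\vc x)$. So, $\Phi$ takes all $p^2F$ values on every radius-$1$ ball, and its preimages form a required partition.
\end{proof}

\begin{theorem}\label{th:cov}
Let $q$ be a prime power and $\varepsilon>0$.
\begin{itemize}
\item[\rm(i)] For all $n$,
$$\delta_q(n)\ge(q-1)n-O(n^{58/77+\varepsilon}).$$
\item[\rm(ii)] For all but $O(X/\ln^2X)$ integers $n\in[X,2X]$,
$$\delta_q(n)\ge(q-1)n-O(n^{40/59+\varepsilon}).$$
\end{itemize}
By~\eqref{eq:chain}, the same bounds hold for $q^n/K_q(n,1)$.
\end{theorem}
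\begin{proof}
Fix $\theta\in(1/20,1/2]$ and let $n$ be large. In each part, we choose $k$ as in the corresponding part of the proof of Theorem~\ref{th:main} and put
$$n_k:=(q^k-1)/(q-1),\qquad t:=n/n_k.$$
Then $tq^k\ge(q-1)n$, and the cosets of the Hamming code show that $\delta_q(n_k)=q^k$.

(i) With $\beta$, $\gamma$ from~\eqref{eq:exps}, $t$ is of order $n^{1-2\gamma}$. Put $W:=t-6t^{1-\beta}$, and take primes $p_1\le p_2$ from Lemma~\ref{l:primes} with $W-5W^{1-\beta}\le p_1p_2\le W$. They are of orders $n^\gamma$ and $n^{1-3\gamma}$, respectively, and $p_1p_2=t(1-O(n^{-\gamma}))$. Moreover,
\begin{IEEEeqnarray*}{rCl}
(p_1+1)(p_2+1)&\le&p_1p_2(1+3/p_1)\\
&\le&W+6W^{1-\beta}\le t.
\end{IEEEeqnarray*}
We have $p_1\le q^k$. The number $N_1:=p_1q^k-p_1^2$ is of order $n^{3\gamma}$; so, $p_2\le N_1$ because $\gamma\ge1/5$. Applying Lemma~\ref{l:cov} twice and using the monotonicity of $\delta_q$, we obtain
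\begin{IEEEeqnarray*}{rCl}
\delta_q(n)&\ge&\delta_q\big((p_1+1)(p_2+1)n_k\big)\\
&\ge&p_1p_2q^k-p_1^2p_2-p_2^2\\
&\ge&(q-1)n-O(n^{1-\gamma}).
\end{IEEEeqnarray*}

(ii) Now, $t$ is of order $Y=X^{1/(3-\theta)}$. Put $h:=\lfloor t-t^\theta\rfloor-1$. For large $t$, the derivative of $t-t^\theta$ is at least $1/2$; so, every value of $h$ arises from $O(n_k)$ values of $n$. By Lemma~\ref{l:jia}, for all but $O(X/\ln^2X)$ values of $n$ there is a prime $p\in[h,h+h^\theta]$. It satisfies $t-O(Y^\theta)\le p\le t-1$ and $p\le q^k$. Lemma~\ref{l:cov} gives
$$\delta_q(n)\ge pq^k-p^2\ge(q-1)n-O(Y^2).$$
In both parts, taking $\theta$ close to $1/20$ completes the proof.
\end{proof}

\begin{corollary}\label{c:mcov}
Uniformly in $\mu$, $1\le\mu\le(q-1)n+1$, the minimum size of a $\mu$-fold $1$-covering in $H(n,q)$ is
$$\frac{\mu q^n}{(q-1)n+1}\big(1+O(n^{-0.246})\big).$$
\end{corollary}
\begin{proof}
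The fraction is the sphere-covering bound. If $\mu\le\delta_q(n)$, take the union of the $\mu$ smallest cells in a partition into $\delta_q(n)$ $1$-covering codes. Otherwise, take the whole space. In both cases, the size is at most $\mu q^n/\delta_q(n)$.
\end{proof}

\section{Concluding remarks}\label{s:end}

We have shown that, for every prime power $q$, all five quantities in~\eqref{eq:chain} lie within $O(n^{0.754})$ of each other.

A part of the exponent is due only to the present knowledge about primes. If, for every $\theta>0$, there are finitely many $\theta$-bad integers, as Cram\'er's conjecture predicts, then the proofs of Theorems~\ref{th:main}(ii) and~\ref{th:cov}(ii) give the exponent $2/3+\varepsilon$ for all lengths. The estimate~\eqref{eq:one} cannot go below $2/3$, since it loses at least $n/p_1$ by discarding coordinates and $p_1^2$ by rounding.

The true order of the difference
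$$q^n/A_q(n,3)-(q-1)n$$
is not determined here. The upper bounds on $A_q(n,3)$ in~\cite{BesBro77} and~\cite{SWK22} bound it from below only by a constant, and it would be interesting to know whether it is unbounded. In particular, our results do not decide whether the doubly shortened $q$-ary Hamming codes, $q>2$, are optimal. The other natural problem is to find a substitute for Lemma~\ref{l:base} when $q$ is not a prime power. By Corollary~\ref{c:other}, the sphere-packing bound would be asymptotically tight for such $q$ as soon as $\chi_q(\ell)/\ell$ tends to $q-1$ along one unbounded sequence of lengths.

\end{document}
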